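\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Link patterns and tangent cones]{$\B$-orbits of link patterns and tangent cones of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex classical group, $\B$ a Borel subgroup and $w$ an element of the Weyl group. Let $\Cone_w$ be the tangent cone of the Schubert variety $X_w\subset G/\B$ at the base point. Ignatyev conjectured that for an involution $w$ this cone is the closure of the coadjoint $\B$-orbit defined by the link pattern of $w$. We give one symmetric link pattern for which $\Cone_w$ is reducible and has a non-reduced component, both in $GL_{16}$ and in $Sp_{16}$.

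We then apply the same construction to $GL_{18}$ and obtain a tangent cone with an embedded component. This disproves the conjecture of Li and Yong that tangent cones of Schubert varieties are Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tangent cones of Schubert varieties}\label{1.1}
Let $G$ be a connected reductive group over $\Co$. Fix a Borel subgroup $\B$ and a maximal torus in it. Write $\mathfrak g=\nil^-\oplus\bo$ for the resulting decomposition of the Lie algebra, and $\nil$ for the nilradical of $\bo$. For $w$ in the Weyl group let $X_w$ be the closure of $\B w\B/\B$ in $G/\B$. Its dimension is the length $\ell(w)$.

Let $(\mathcal O_w,\mathfrak m)$ be the local ring of $X_w$ at the base point. The {\em tangent cone} of $X_w$ is the scheme
$$\Cone_w:=\Spec\bigoplus_{k\geq0}\mathfrak m^k/\mathfrak m^{k+1}.$$
It is a $\B$-stable subscheme of $\mathfrak g/\bo\cong\nil^-\cong\nil^*$.

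Schubert varieties are normal and Cohen--Macaulay, but these properties need not pass from a variety to its tangent cone. For $GL_n$ and covexillary $w$, Li and Yong \cite{LY1} proved that the tangent cones of $X_w$ at all points degenerate to reduced Cohen--Macaulay schemes. They suggested that such degenerations exist in general. In \cite{LY2} they conjectured that every tangent cone of a Schubert variety of $GL_n$ is Cohen--Macaulay; see also the survey \cite{WY}.

\subsection{$\B$-orbits of link patterns}\label{1.2}
An involution $w\in S_n$ is drawn as a {\em link pattern}: one joins $j$ to $w(j)$ by an arc whenever $j<w(j)$. The arcs form a set of strongly orthogonal roots, and the corresponding root vectors can be summed in $\nil$ or in $\nil^-$.

The sums in $\nil$ represent the $\B$-orbits of square zero. Melnikov \cite{Me} described the closures of these orbits by rank matrices. Barnea and Melnikov \cite{BM} solved the same problem for $\mathfrak{sp}_{2n}$ by restricting to the link patterns which are symmetric about the midpoint. Their main device is to impose a rank matrix of type $A$ together with its mirror image.

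The sum in $\nil^-$ is
$$y_w:=\sum_{j<w(j)}E_{w(j),j},$$
where $E_{i,j}$ denotes a matrix unit. Let $\Omega_w$ be the $\B$-orbit of $y_w$ in $\mathfrak g/\bo$. The definition for $Sp_{2n}$ is similar and uses symmetric link patterns. In types $A$ and $C$, Ignatyev \cite{Ig1,Ig2} showed that the inclusions among the $\ov\Omega_w$ are given by the Bruhat order. He also showed that $\dim\Omega_w=\ell(w)$, so that $\ov\Omega_w$ is an irreducible component of $\Cone_w$. He conjectured that
$$\Cone_w=\ov\Omega_w\quad\text{as sets, for every involution }w.\eqno{(*)}$$
Eliseev and Panov \cite{EP} computed the cones for $GL_n$ with $n\leq5$. The orbits $\Omega_w$ were used in \cite{BIS} to distinguish the cones of different involutions, and equalities among general tangent cones are studied in \cite{FKMO}.

\subsection{Mirror rank conditions in $GL_n$}\label{1.3}
Mirror conditions resembling those of \cite{BM} arise for tangent cones. Near the base point $X_w$ is defined by rank conditions on a lower triangular matrix $g$ and on $g^{-1}$. If $w$ is an involution, the second set of conditions is the mirror image of the first. We choose $w$ so that the two sets constrain two nearby copies of a single block. The tangent cone then records the secant directions of a smaller Schubert variety, and these can form an additional component.

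We write permutations as words $[w(1),\ldots,w(n)]$. Put
$$w_{16}:=[14,10,16,12,13,9,15,11,6,2,8,4,5,1,7,3].$$

\begin{thm}
For $G=GL_{16}$ and the involution $w=w_{16}$ the cone $\Cone_w$ is reducible, and one of its irreducible components has multiplicity $2$. In particular $(*)$ is false.
\end{thm}

\subsection{Restriction to $Sp_{2n}$ and symmetric link patterns}\label{1.4}
Label the sixteen points by $-8,\ldots,-1,1,\ldots,8$. The link pattern of $w_{16}$ is symmetric:
\begin{center}
\begin{picture}(300,85)(0,-5)
\multiput(0,12)(20,0){16}{\circle*{3}}
\put(-8,0){$\scriptstyle-8$}\put(12,0){$\scriptstyle-7$}
\put(32,0){$\scriptstyle-6$}\put(52,0){$\scriptstyle-5$}
\put(72,0){$\scriptstyle-4$}\put(92,0){$\scriptstyle-3$}
\put(112,0){$\scriptstyle-2$}\put(132,0){$\scriptstyle-1$}
\put(158,0){$\scriptstyle1$}\put(178,0){$\scriptstyle2$}
\put(198,0){$\scriptstyle3$}\put(218,0){$\scriptstyle4$}
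\put(238,0){$\scriptstyle5$}\put(258,0){$\scriptstyle6$}
\put(278,0){$\scriptstyle7$}\put(298,0){$\scriptstyle8$}
\qbezier(0,12)(130,135)(260,12)\qbezier(40,12)(170,135)(300,12)
\qbezier(20,12)(100,85)(180,12)\qbezier(120,12)(200,85)(280,12)
\qbezier(60,12)(140,85)(220,12)\qbezier(80,12)(160,85)(240,12)
\qbezier(100,12)(130,42)(160,12)\qbezier(140,12)(170,42)(200,12)
\end{picture}
\end{center}
So $w_{16}$ is also an involution in the Weyl group of $Sp_{16}$. In the notation of \cite{BM} it corresponds to the roots $e_3+e_1$, $e_7+e_2$, $e_5+e_4$ and $e_8+e_6$. The additional component survives the restriction.

\begin{thm}
For $G=Sp_{16}$ and $w=w_{16}$ the cone $\Cone_w$ is reducible, and one of its irreducible components has multiplicity $2$. In particular $(*)$ is false in type $C_8$.
\end{thm}

\subsection{The Cohen--Macaulay property}\label{1.5}
The multiplicity $2$ comes from two sheets of the deformation to the tangent cone. One more rank condition, imposed on only one side of the mirror, makes the sheets meet in codimension $2$. Put
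$$w_{18}:=[16,11,18,14,15,10,17,13,12,9,2,6,8,4,5,1,7,3].$$

\begin{thm}
For $G=GL_{18}$ and $w=w_{18}$ there is a point at which $\Cone_w$ is analytically isomorphic to the product of a smooth variety and
$$\Spec\Co[\lambda,c_+,c_-]/(\lambda^2,\ \lambda c_+,\ \lambda c_-,\ c_+c_-),$$
taken at the origin. Thus $\Cone_w$ has an embedded component and is not Cohen--Macaulay.
\end{thm}

The smaller Schubert variety in all three theorems has the singularity found by Kashiwara and Saito \cite{KS}, or a slight enlargement of it. We use the coordinates given for it by Williamson \cite{Wi}. The normal cone to the diagonal, which appears below, is the tangent star cone. Its relation to secant varieties is classical; see \cite{Jo,SUV}. To our knowledge, neither its occurrence inside $\Cone_w$ nor a counterexample to either conjecture was known.

\subsection{The structure of the paper}
Section 2 fixes the notation and collects the local tools. In Section 3 we attach a permutation in $S_{2m}$ to a pair of permutations in $S_m$ and describe its tangent cone locally, first in type $A$ and then in type $C$. Section 4 contains the computations with the Kashiwara--Saito singularity, which concern only $2\times2$ matrices. In Section 5 we prove the three theorems and extend them to all classical types of large rank. An index of notation closes the paper.

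\section{Preliminaries and notation}

\subsection{Permutations and rank conditions}\label{2.1}
In $GL_m$ let $B$ be the group of upper triangular matrices. We use $\bo$ and $\nil^-$ also for the upper triangular and the strictly lower triangular $m\times m$ matrices. A permutation $v\in S_m$ is identified with the matrix sending the $j$-th basis vector to the $v(j)$-th one. Let $M_v$ be the closure of $BvB$ in $GL_m$. It is stable under nonzero scalars, and $M_v^{-1}=M_{v^{-1}}$.

Let $E_i\subset\Co^m$ be the span of the first $i$ basis vectors, and let $F_j$ be the span of the first $j$ columns of a matrix $g$. Every $g\in M_v$ satisfies
$$\dim(F_j\cap E_i)\geq|\{l\leq j\ :\ v(l)\leq i\}|\quad\text{for all }i,j.\eqno{(R)}$$

One has $u\in M_v$ if and only if $u\leq v$ in the Bruhat order. By \cite[Theorem 2.6.3]{BB} this holds if and only if, for each $j$ with $v(j)<v(j+1)$, the increasing rearrangement of $u(1),\ldots,u(j)$ is entrywise at most that of $v(1),\ldots,v(j)$.

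Let $J$ be the $m\times m$ matrix with ones on the antidiagonal and zeros elsewhere. Put $\tau(X):=JX^TJ$. This is the reflection in the antidiagonal. It reverses products and preserves $B$, $\bo$ and $\nil^-$.

\subsection{Deformation to the tangent cone}\label{2.2}
Let $Y$ be a closed subvariety of a vector space $H$, with $0\in Y$. Put
$$\widetilde Y:=\ov{\{(y,t)\in H\times\Co\ :\ t\ne0,\ ty\in Y\}},$$
with the reduced structure. Its coordinate ring is the extended Rees algebra of the maximal ideal of $0$. Hence the scheme-theoretic fibre of $\widetilde Y$ over $t=0$ is the tangent cone of $Y$ at $0$; see \cite[6.5]{Ei}.

We need a partial version as well. For a closed subvariety $N\subset H^+\oplus H^-$ put
$$\D(N):=\ov{\{(x,z,t)\in H^+\times H^-\times\Co\ :\ t\ne0,\ (x,tz)\in N\}},$$
again with the reduced structure. Let $\D_0(N)$ be its scheme-theoretic fibre over $t=0$.

These closures are the same in the Zariski and in the classical topology. We shall compare the resulting schemes through their analytic germs. The multiplicities of components and the presence of embedded components can be read from such germs.

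\subsection{Slices}\label{2.3}
For $u\in S_m$ put
$$H_u:=\nil^-u\cap u\,\nil^-={\rm Span}\{E_{i,j}\ :\ i>u(j),\ u^{-1}(i)>j\}.$$
This is a complement to $\bo u+u\bo$ in the space of all matrices. Put
$$N_{u,v}:=\{x\in H_u\ :\ u+x\in M_v\}.$$

\begin{lem}
There is a holomorphic map $\sigma$ from a neighbourhood of $u$ in $GL_m$ to $H_u$ such that
\begin{itemize}
\item[(i)] $\sigma(u+x)=x$ for all small $x\in H_u$;
\item[(ii)] $g\in B(u+\sigma(g))B$, so that $g\in M_v$ if and only if $\sigma(g)\in N_{u,v}$;
\item[(iii)] $\sigma$ commutes with $\tau$ in case $\tau(u)=u$.
\end{itemize}
If $u\leq v$, then $N_{u,v}$ has dimension $\ell(v)-\ell(u)$ at $0$.
\end{lem}
\begin{proof}
Choose a complement $\mathfrak s\subset\bo\oplus\bo$ to the kernel of $(\xi,\xi')\mapsto\xi u+u\xi'$. If $\tau(u)=u$, this kernel is stable under the involution $(\xi,\xi')\mapsto(\tau\xi',\tau\xi)$, and we choose $\mathfrak s$ stable too. The map
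$$\mathfrak s\times H_u\to GL_m,\qquad(\xi,\xi',x)\mapsto e^{\xi}(u+x)e^{\xi'},$$
is a local isomorphism at the origin. Let $\sigma$ be the $H_u$-component of its inverse. Properties (i)--(iii) follow at once.

Near $u$ the variety $M_v$ is isomorphic to $\mathfrak s\times N_{u,v}$. The last claim follows because $\dim\mathfrak s=\dim B+\ell(u)$ and $\dim M_v=\dim B+\ell(v)$.
\end{proof}

We write $\sigma_*$ for the differential of $\sigma$ at $u$. By (i) it is the identity on $H_u$.

\subsection{Two sheets}\label{2.4}
\begin{lem}
Let $N\subset H^+\oplus H^-$ be a closed subvariety stable under scalars, and suppose that $N\subset H^+\oplus H'$ for a subspace $H'\subset H^-$. Let $z_0\in H'$. Assume that for every $z\in H'$ near $z_0$ there are exactly two vectors $x^+(z)\ne x^-(z)$ with $(x^\pm(z),z)\in N$, and that they are holomorphic in $z$. Then
$$(\lambda,z,t)\longmapsto\Bigl(\tfrac{t+\lambda}2\,x^+(z)+\tfrac{t-\lambda}2\,x^-(z),\ z,\ t\Bigr)$$
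identifies the germ of $\{\lambda^2=t^2\}\subset\Co\times H'\times\Co$ at $(0,z_0,0)$ with the germ of $\D(N)$ at $(0,z_0,0)$.

In particular, near $(0,z_0)$ the scheme $\D_0(N)$ is isomorphic to $H'\times\Spec\Co[\lambda]/(\lambda^2)$, and its support lies in $\{x=0\}$.
\end{lem}
\begin{proof}
For $t\ne0$ one has $(x,tz)\in N$ if and only if $(x/t,z)\in N$. For $z$ near $z_0$ this means that $z\in H'$ and $x=tx^\pm(z)$. So the germ of $\D(N)$ is the union of the two graphs $x=tx^\pm(z)$. The displayed map is a closed embedding of germs, because $x^+(z_0)\ne x^-(z_0)$. It sends the hyperplanes $\lambda=\pm t$ onto these graphs.
\end{proof}

\section{Tangent cones of doubled permutations}

\subsection{Doubling}\label{3.1}
For $v,v'\in S_m$ define $v\,\sharp\,v'\in S_{2m}$ to be the matrix
$$v\,\sharp\,v':=\begin{pmatrix}0&v'^{-1}\\ v&0\end{pmatrix}.$$
It sends $j$ to $m+v(j)$ and $m+j$ to $v'^{-1}(j)$. It is an involution exactly when $v=v'$.

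\begin{lem}
Let $w=v\,\sharp\,v'$, and let $g=\left(\begin{smallmatrix}A&0\\ C&A'\end{smallmatrix}\right)$ with $A,A',C\in GL_m$. Then $g\in M_w$ if and only if
$$C\in M_v\quad\text{and}\quad A'^{-1}CA^{-1}\in M_{v'}.$$
\end{lem}
\begin{proof}
Consider the open set of matrices in $GL_{2m}$ with invertible lower left block. Each of them is uniquely a product
$$\begin{pmatrix}1&*\\0&1\end{pmatrix}\begin{pmatrix}0&X\\ C&0\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad C,X\in GL_m,$$
and this is an isomorphism of varieties. The double coset of $w$ is given by $C\in BvB$ and $X\in Bv'^{-1}B$. So its closure in this open set is given by $C\in M_v$ and $X\in M_{v'^{-1}}$. For our matrix $g$ one has $X=-AC^{-1}A'$.
\end{proof}

Up to sign, $A'^{-1}CA^{-1}$ is the lower left block of $g^{-1}$. The two conditions of the lemma are the mirror conditions mentioned in \ref{1.3}.

\subsection{The local structure in type $A$}\label{3.2}
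Write the elements of $\nil^-$ for $GL_{2m}$ as $y=\left(\begin{smallmatrix}a&0\\ C&a'\end{smallmatrix}\right)$, where $a$ and $a'$ are strictly lower triangular. The map $y\mapsto(1+y)\B$ is a chart of $G/\B$. Thus $\Cone_w$ is the tangent cone at $0$ of $Y_w:=\{y\ :\ 1+y\in M_w\}$.

For $u,v,v'\in S_m$ put
$$N(u;v,v'):=\{(x,z)\in H_u\oplus H_u\ :\ x\in N_{u,v},\ x+z\in N_{u,v'}\}.$$

\begin{thm}
Let $w=v\,\sharp\,v'$ and $N=N(u;v,v')$, and let $(0,z_0)\in\D_0(N)$. Then there is a point $p\in\Cone_w$ with block $C=u$ such that the germ of $\Cone_w$ at $p$ is the product of a smooth germ and the germ of $\D_0(N)$ at $(0,z_0)$. Under this isomorphism $x=\sigma(C)$.
\end{thm}
\begin{proof}
Put $C':=(1+ta')^{-1}C(1+ta)^{-1}$. By Lemma \ref{3.1}, on the set where $t\ne0$ and $\det C\ne0$ the variety $\widetilde Y_w$ is given by
$$C\in M_v,\qquad C'\in M_{v'}.$$

Let $p$ be the point $a=-u^{-1}z_0$, $C=u$, $a'=0$. It lies in $\nil^-$ because $z_0\in u\,\nil^-$. Near $(p,0)$ define
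$$\Phi(a,C,a',t):=\Bigl(\sigma(C),\ \frac{\sigma(C')-\sigma(C)}{t},\ t\Bigr).$$
This map is holomorphic, since $C'=C$ for $t=0$. For $C=u$ and $t=0$ its middle component equals $-\sigma_*(a'u+ua)$. Hence $\Phi(p,0)=(0,z_0,0)$.

The map $\Phi$ is a submersion at $(p,0)$. Indeed, varying $a$ changes only the middle component, and it does so surjectively because $u\,\nil^-\supset H_u$. Varying $C$ changes the first component surjectively and does not change $t$. The last component is $t$ itself.

By Lemma \ref{2.3}(ii), the sets $\widetilde Y_w$ and $\Phi^{-1}(\D(N))$ agree near $(p,0)$ wherever $t\ne0$. In suitable coordinates $\Phi$ is a projection. So $\Phi^{-1}(\D(N))$ is reduced and is the closure of its part with $t\ne0$, exactly as $\widetilde Y_w$ is. Therefore the two germs coincide. Taking the fibres over $t=0$ completes the proof.
\end{proof}

\subsection{The local structure in type $C$}\label{3.3}
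Let $Sp_{2m}$ be the group of the form $\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)$, with the Borel subgroup $\B$ of its upper triangular matrices. Its lower unitriangular elements are
$$g(a,S)=\begin{pmatrix}1+a&0\\ S(1+a)&\tau(1+a)^{-1}\end{pmatrix},\qquad a\in\nil^-,\quad\tau(S)=S.$$
We use $(a,S)$ as a chart of $Sp_{2m}/\B$ at the base point.

Let $u,v\in S_m$ be fixed by $\tau$. Then $w=v\,\sharp\,v$ has a symmetric link pattern, and so it belongs to the Weyl group of $Sp_{2m}$. Decompose $H_u=H_u^+\oplus H_u^-$ into the eigenspaces of $\tau$ for $1$ and $-1$, and write $\sigma=\sigma^++\sigma^-$ accordingly. We form $\D(N_{u,v})$ with respect to this decomposition.

\begin{thm}
Let $G=Sp_{2m}$, and let $u,v,w$ be as above.
\begin{itemize}
\item[(i)] If $S$ is invertible, then $g(a,S)\B\in X_w$ if and only if $S(1+a)\in M_v$.
\item[(ii)] Let $(0,z_0)\in\D_0(N_{u,v})$. Then there is a point $p\in\Cone_w$ with $S=u$ such that the germ of $\Cone_w$ at $p$ is the product of a smooth germ and the germ of $\D_0(N_{u,v})$ at $(0,z_0)$. Under this isomorphism $x=\sigma(S)$.
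\end{itemize}
\end{thm}
\begin{proof}
(i) The elements of $Sp_{2m}$ with invertible lower left block form the open double coset of the Siegel parabolic subgroup. For them the three factors in the proof of Lemma \ref{3.1} are symplectic. The block $C\in GL_m$ is arbitrary, and $X=-\tau(C)^{-1}$. The double coset $\B w\B$ is given by $C\in BvB$, so its closure is given by $C\in M_v$.

(ii) Let $Y_w$ be the trace of $X_w$ on the chart, and put $C:=S(1+ta)$. By (i), where $t\ne0$ and $\det S\ne0$ the variety $\widetilde Y_w$ is given by $C\in M_v$. Let $p$ be the point $a=u^{-1}z_0$, $S=u$. Near $(p,0)$ define
$$\Phi(a,S,t):=\bigl(\sigma^+(C),\ \sigma^-(C)/t,\ t\bigr).$$
By Lemma \ref{2.3}(iii) one has $\sigma^-(S)=0$, so $\Phi$ is holomorphic. For $S=u$ and $t=0$ its middle component equals $\sigma_*^-(ua)$. Hence $\Phi(p,0)=(0,z_0,0)$.

Varying $a$ changes only the middle component, and surjectively. Varying $S$ changes the first component surjectively, because $u+H_u^+$ consists of $\tau$-fixed matrices. So $\Phi$ is a submersion. For $t\ne0$ one has $C\in M_v$ if and only if $\Phi(a,S,t)\in\D(N_{u,v})$. We conclude as in \ref{3.2}.
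\end{proof}

\section{Secants of the Kashiwara--Saito singularity}

\subsection{Three slices}\label{4.1}
Consider the following permutations.
$$\begin{array}{ll}
u_8=[2,1,6,5,4,3,8,7],&\ell(u_8)=8;\\
v_8=[6,2,8,4,5,1,7,3],&\ell(v_8)=16;\\[3pt]
u_9=[2,1,7,6,5,4,9,8,3],&\ell(u_9)=14;\\
v_9=[7,2,9,5,6,1,8,4,3],&\ell(v_9)=22;\\
v_9'=[7,2,9,5,6,3,8,4,1],&\ell(v_9')=23.
\end{array}$$
One has $w_{16}=v_8\,\sharp\,v_8$ and $w_{18}=v_9\,\sharp\,v_9'$.

For $m=8,9$ cut the basis of $\Co^m$ into consecutive blocks of sizes $2,\,m-8,\,2,\,2,\,2$. Write
$$\Co^m=V\oplus L\oplus W_1\oplus W_2\oplus Z$$
for their spans. For $m=8$ the elements of $u_8+H_{u_8}$ are the block matrices
$$\begin{pmatrix}J&0&0&0\\ \alpha J&0&J&0\\ \beta J&J&0&0\\ \eta J&\gamma J&\delta J&J\end{pmatrix},$$
where $J$ now has size $2$ and $\alpha,\beta,\gamma,\delta,\eta$ are arbitrary $2\times2$ matrices. For $m=9$ one appends a zero column and then inserts the new third row $(cJ,0,0,0,1)$, where $c$ is an arbitrary $1\times2$ matrix. For $m=8$ we set $c=0$.

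In both cases the column flag is as follows:
\begin{itemize}
\item $F_2$ is the graph of $(c,\alpha,\beta,\eta):V\to L\oplus W_1\oplus W_2\oplus Z$;
\item $F_4$ is the sum of $F_2$ and the graph of $\gamma:W_2\to Z$;
\item $F_6$ is the sum of $F_4$ and the graph of $\delta:W_1\to Z$.
\end{itemize}

Let $K'\subset H_{u_9}$ be defined by
$$\eta=0,\qquad\rk\begin{pmatrix}c\\ \alpha\\ \beta\end{pmatrix}\leq1,\qquad\rk\begin{pmatrix}\gamma&\delta\end{pmatrix}\leq1,\qquad\delta\alpha=0,\qquad\gamma\beta=0.$$
Let $K$ be the part of $K'$ where $c=0$. We regard $K$ also as a subvariety of $H_{u_8}$. Both $K$ and $K'$ are stable under scalars.

\begin{prop}
$N_{u_8,v_8}=K$, $N_{u_9,v_9}=K$ and $N_{u_9,v_9'}=K'$.
\end{prop}
The first equality is due to Kashiwara and Saito \cite{KS} and is proved in \cite{Wi}. The following argument covers all three.
\begin{proof}
For each of $v_8$, $v_9$ and $v_9'$, the inequalities $(R)$ include those in the left column below. The right column gives their meaning on the slice.
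$$\begin{array}{ll}
\dim(F_2\cap E_{m-2})\geq2&\quad\eta=0;\\
\dim(F_2\cap E_2)\geq1&\quad c,\alpha,\beta,\eta\ \text{vanish on a common line};\\
\dim(F_4\cap E_{m-4})\geq2&\quad\eta=\gamma\beta;\\
\dim(F_6\cap E_{m-6})\geq2&\quad\eta=\gamma\beta+\delta\alpha;\\
\dim(F_6\cap E_{m-2})\geq5&\quad\rk\begin{pmatrix}\eta&\gamma&\delta\end{pmatrix}\leq1.
\end{array}$$
For $v_9$ one also has $\dim(F_6\cap E_2)\geq2$, which forces $c=0$. So each slice is contained in the stated variety.

Next consider lines $p\subset V$, $l_1\subset W_1$, $l_2\subset W_2$ and $q\subset Z$. Over the variety $(\mathbb P^1)^4$ of such quadruples take the vector bundle of rank $5$ given by
$$\begin{gathered}
c\in\Hom(V/p,L),\quad\alpha\in\Hom(V/p,l_1),\quad\beta\in\Hom(V/p,l_2),\\
\delta\in\Hom(W_1/l_1,q),\quad\gamma\in\Hom(W_2/l_2,q).
\end{gathered}$$
It maps onto $K'$. Indeed, given a point of $K'$, choose $p$ in the common kernel of $c,\alpha,\beta$ and choose $q$ containing the images of $\gamma,\delta$. Then choose $l_1,l_2$ with $\im\alpha\subset l_1\subset\ker\delta$ and $\im\beta\subset l_2\subset\ker\gamma$. Hence $K'$ is irreducible of dimension at most $9$. In the same way $K$ is irreducible of dimension at most $8$.

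The ascents of $v_8$, $v_9$ and $v_9'$ are $j=2,4,6$. The criterion in \ref{2.1} gives $u_8\leq v_8$, $u_9\leq v_9$ and $u_9\leq v_9'$. By Lemma \ref{2.3} the three slices have dimensions $8$, $8$ and $9$ at the origin. So the inclusions are equalities.
\end{proof}

From now on we omit the coordinates $\eta$ and $c$ when they vanish. We use one elementary fact repeatedly. If the difference of two $2\times2$ matrices of rank at most one is invertible, then both have rank exactly one and their kernels are distinct.

\subsection{Differences of two points}\label{4.2}
\begin{prop}
Let $z=(\alpha,\beta,\gamma,\delta)$ consist of invertible matrices, and assume that $\Theta:=(\gamma\beta)^{-1}\delta\alpha$ has two distinct eigenvalues. Then there are exactly two points $x\in K$ with $x+z\in K$. They are
$$x=-\bigl(\alpha\pi,\ \ \beta\pi,\ \ \gamma\beta(1-\pi)\beta^{-1},\ \ \delta\alpha(1-\pi)\alpha^{-1}\bigr),$$
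where $\pi$ is one of the two spectral projections of $\Theta$. The first two components of $x+z$ have rank one and kernel $\im\pi$.
\end{prop}
\begin{proof}
Let $x=(\alpha_0,\beta_0,\gamma_0,\delta_0)$ and $x+z=(\alpha_1,\beta_1,\gamma_1,\delta_1)$ lie in $K$. All eight matrices have rank one. For $i=0,1$ the equations of $K$ give
$$p_i:=\ker\alpha_i=\ker\beta_i,\qquad q_i:=\im\gamma_i=\im\delta_i,$$
$$\im\alpha_i=\ker\delta_i,\qquad\im\beta_i=\ker\gamma_i.$$

Since $p_0\ne p_1$, we get $\alpha p_0=\alpha_1p_0=\im\alpha_1=\ker\delta_1$. Since $\ker\delta_0\ne\ker\delta_1$, it follows that $\delta\alpha p_0=\delta_0(\ker\delta_1)=q_0$. In the same way $\gamma\beta p_0=q_0$. Thus $p_0$ is an eigenline of $\Theta$. By symmetry $p_1$ is the other eigenline, and $\alpha p_1=\ker\delta_0$.

Let $\pi$ be the projection onto $p_1$ along $p_0$. The map $\alpha_0$ vanishes on $p_0$ and equals $-\alpha$ on $p_1$. So $\alpha_0=-\alpha\pi$. The map $\delta_0$ vanishes on $\alpha p_1$ and equals $-\delta$ on $\alpha p_0$. So $\delta_0=-\delta\alpha(1-\pi)\alpha^{-1}$. The formulas for $\beta_0$ and $\gamma_0$ are obtained in the same way.

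Conversely, define $x$ by the stated formula. Then
$$x+z=\bigl(\alpha(1-\pi),\ \ \beta(1-\pi),\ \ \gamma\beta\pi\beta^{-1},\ \ \delta\alpha\pi\alpha^{-1}\bigr).$$
Both $x$ and $x+z$ satisfy the equations of $K$, because $\pi(1-\pi)=0$ and because $\delta\alpha$ and $\gamma\beta$ send each eigenline of $\Theta$ to the same line.
\end{proof}

\subsection{The antisymmetric part of a point}\label{4.3}
The permutations $u_8$ and $v_8$ are fixed by $\tau$. From the block matrix in \ref{4.1} one sees that $\tau$ acts on $H_{u_8}$ by
$$\tau(\alpha,\beta,\gamma,\delta,\eta)=(\delta^T,\gamma^T,\beta^T,\alpha^T,\eta^T).$$
So the component of a point in $H_{u_8}^-$ is described by the coordinates
$$P=\alpha-\delta^T,\qquad Q=\beta-\gamma^T,\qquad\eta-\eta^T.$$
The last of these vanishes on $K$.

\begin{prop}
Let $P$ and $Q$ be invertible, and assume that $\Theta':=(Q^TQ)^{-1}P^TP$ has two distinct eigenvalues. Then exactly two points of $K$ satisfy $\alpha-\delta^T=P$ and $\beta-\gamma^T=Q$. They are given by
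$$\alpha=P\pi,\qquad\beta=Q\pi,\qquad\gamma^T=-Q(1-\pi),\qquad\delta^T=-P(1-\pi),$$
where $\pi$ is one of the two spectral projections of $\Theta'$.
\end{prop}
\begin{proof}
For such a point all four matrices have rank one. The rank conditions of $K$ give two distinct lines
$$p_0=\ker\alpha=\ker\beta,\qquad p_1=\ker\delta^T=\ker\gamma^T.$$
This forces the stated formulas, with $\pi$ the projection onto $p_1$ along $p_0$. Conversely, these formulas satisfy the rank conditions for any two distinct lines.

It remains to impose $\delta\alpha=0$ and $\gamma\beta=0$. These equations read
$$(1-\pi)^TP^TP\,\pi=0,\qquad(1-\pi)^TQ^TQ\,\pi=0.$$
They say that $p_0$ and $p_1$ are orthogonal for both nondegenerate symmetric forms $P^TP$ and $Q^TQ$.

If this holds, then $P^TPp_i=Q^TQp_i$, because both lines annihilate $p_{1-i}$. So $p_0$ and $p_1$ are the eigenlines of $\Theta'$. Conversely, $\Theta'$ is self-adjoint for both forms and has distinct eigenvalues. So its eigenlines are orthogonal for both.
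\end{proof}

\section{Applications to tangent cones}

\subsection{Proof of Theorem \ref{1.3}}\label{5.1}
Let $w=w_{16}$ and $N=N(u_8;v_8,v_8)$. By Proposition \ref{4.1},
$$N=\{(x,z)\ :\ x\in K,\ x+z\in K\}.$$
Let $z_0$ be given by $\alpha=\beta=\gamma=1$ and $\delta={\rm diag}(1,2)$. Near $z_0$ the two spectral projections of $\Theta$ are holomorphic. So by Proposition \ref{4.2} the hypotheses of Lemma \ref{2.4} hold, with $H'=\{\eta=0\}$.

Theorem \ref{3.2} now gives a point $p$ at which $\Cone_w$ is the product of a smooth germ and $\Spec\Co[\lambda]/(\lambda^2)$. Hence $p$ lies on a unique irreducible component $\Cone'$ of $\Cone_w$, and this component has multiplicity $2$.

On $\Cone'$ one has $\sigma(C)=0$ near $p$, so $C\in Bu_8B$ there. Therefore every point of $\Cone'$ with invertible block $C$ satisfies $C\in M_{u_8}$.

The point $y_w$ has $a=a'=0$ and $C=v_8$. By Lemma \ref{3.1} the line $\Co y_w$ lies in $Y_w$, so $y_w\in\Cone_w$. But $v_8\notin M_{u_8}$, since $\ell(v_8)>\ell(u_8)$. Hence $y_w\notin\Cone'$, and $\Cone_w$ is reducible. The variety $\ov\Omega_w$ is irreducible, so $(*)$ fails.\qed

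\subsection{Proof of Theorem \ref{1.4}}\label{5.2}
Take $N=K\subset H_{u_8}^+\oplus H_{u_8}^-$. Let $H'\subset H_{u_8}^-$ be the subspace $\eta=0$, and let $z_0\in H'$ be given by $P={\rm diag}(1,2)$ and $Q=1$. By Proposition \ref{4.3} the hypotheses of Lemma \ref{2.4} hold.

As in \ref{5.1}, Theorem \ref{3.3}(ii) gives a component $\Cone'$ of $\Cone_w$ of multiplicity $2$, on which every invertible $S$ belongs to $M_{u_8}$. By Theorem \ref{3.3}(i) the line spanned by $(a,S)=(0,v_8)$ lies in $Y_w$, and hence in $\Cone_w$. It is not contained in $\Cone'$. So $\Cone_w$ is reducible and cannot be the closure of a $\B$-orbit.\qed

\subsection{Proof of Theorem \ref{1.5}}\label{5.3}
Let $w=w_{18}$ and $N=N(u_9;v_9,v_9')$. By Proposition \ref{4.1}, the coordinate $\eta$ vanishes on $N$ in both summands, and $c$ vanishes in the first one. Write the second summand as $(z,c)$, where $z=(\alpha,\beta,\gamma,\delta)$. Then
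$$N=\{(x,z,c)\ :\ x\in K,\ (x+z,c)\in K'\}.$$
We compute the germ of $\D(N)$ at $x=0$, $z=z_0$, $c=0$, $t=0$, with $z_0$ as in \ref{5.1}.

Let $\pi_\pm(z)$ be the spectral projections of $\Theta$, and let $x^\pm(z)$ be the corresponding points in Proposition \ref{4.2}. Choose holomorphic generators $f_\pm(z)$ of the lines $\im\pi_\pm(z)$. Put $c_\pm:=c(f_\pm(z))$. Since $f_+,f_-$ is a basis of $V$, we may use $(z,c_+,c_-)$ as coordinates in place of $(z,c)$.

The condition $(x+z,c)\in K'$ implies $x+z\in K$, and so $x=x^\pm(z)$. By the last assertion of Proposition \ref{4.2}, one has $(x^\pm(z)+z,c)\in K'$ if and only if $c_\pm=0$. As $N$ is stable under scalars, the germ of $\D(N)$ is therefore the union of the two sheets
$$\{x=tx^+(z),\ c_+=0\}\qquad\text{and}\qquad\{x=tx^-(z),\ c_-=0\}.$$

Use the closed embedding of Lemma \ref{2.4}, keeping $c_\pm$ as additional coordinates. It identifies this germ with the product of the $z$-space and the union of two planes in $\Co^4$. The four linear forms $\lambda\pm t$, $c_\pm$ are independent, so the ideal of this union is
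$$(\lambda-t,\,c_+)\cap(\lambda+t,\,c_-)=\bigl(\lambda^2-t^2,\ (\lambda-t)c_-,\ (\lambda+t)c_+,\ c_+c_-\bigr).$$
Setting $t=0$ gives the ideal $(\lambda^2,\lambda c_+,\lambda c_-,c_+c_-)$. Theorem \ref{3.2} now yields the stated local form of $\Cone_w$.

The quotient of $\Co[\lambda,c_+,c_-]$ by this ideal has dimension one at the origin. The class of $\lambda$ is nonzero and is annihilated by the maximal ideal $(\lambda,c_+,c_-)$. So this maximal ideal is an embedded prime. Hence $\Cone_w$ has an embedded component, which a Cohen--Macaulay scheme cannot have.\qed

\subsection{Higher rank}\label{5.4}
\begin{cor}\
\begin{itemize}
\item[(i)] There is an involution with a reducible, non-reduced tangent cone in type $A_n$ for $n\geq15$, in type $C_n$ for $n\geq8$, and in types $B_n$ and $D_n$ for $n\geq16$.
\item[(ii)] There is a tangent cone with an embedded component in type $A_n$ for $n\geq17$, and in types $B_n$, $C_n$ and $D_n$ for $n\geq18$.
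\item[(iii)] For every $k\geq1$ there is an involution in $S_{16k}$ whose tangent cone has at least $2^k$ irreducible components, one of them of multiplicity $2^k$. There is also an element of $S_{18k}$ whose tangent cone has dimension minus depth at least $k$ at the vertex.
\end{itemize}
\end{cor}
\begin{proof}
If $w$ belongs to the Weyl group of a standard Levi subgroup, then $X_w$ is isomorphic to the Schubert variety of $w$ for that subgroup, and the base points correspond. Levi subgroups of types $A_{15}$, $C_8$ and $A_{17}$ give (i) and (ii).

For (iii) take the block diagonal sum of $k$ copies of $w_{16}$, or of $w_{18}$. Its Schubert variety is a $k$-fold product, and so is its tangent cone. In a product the numbers of components and their multiplicities multiply, while dimensions and depths add. A cone which is not Cohen--Macaulay fails to be so at its vertex. So in the second case each factor contributes at least $1$.
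\end{proof}

\begin{rem}
We do not claim that these ranks are the smallest possible. Li and Yong \cite{LY2} also conjectured that the $h$-polynomials of the local rings of Schubert varieties have nonnegative coefficients. That statement would follow from the Cohen--Macaulay property but is weaker, and our results do not decide it.
\end{rem}

\bigskip
\centerline{Index of Notation}
\medskip
\begin{center}
\begin{tabular}{lllll}
\ref{1.1}&$\B,\ \nil^-,\ X_w,\ \ell(w),\ \Cone_w$&\quad&\ref{2.3}&$H_u,\ N_{u,v},\ \sigma,\ \sigma_*$\\
\ref{1.2}&$y_w,\ \Omega_w$&&\ref{3.1}&$v\,\sharp\,v'$\\
\ref{1.3}&$w_{16}$&&\ref{3.2}&$Y_w,\ N(u;v,v')$\\
\ref{1.5}&$w_{18}$&&\ref{3.3}&$g(a,S),\ H_u^\pm,\ \sigma^\pm$\\
\ref{2.1}&$B,\ M_v,\ E_i,\ F_j,\ J,\ \tau$&&\ref{4.1}&$u_8,\ v_8,\ u_9,\ v_9,\ v_9',\ K,\ K'$\\
\ref{2.2}&$\widetilde Y,\ \D(N),\ \D_0(N)$&&\ref{4.2}, \ref{4.3}&$\Theta,\ \Theta',\ P,\ Q$
\end{tabular}
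\end{center}

\end{document}
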